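\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\As}{{\rm As}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Factorization of the ${\rm SL}(n)$ period integral]
{On the factorization of the ${\rm SL}(n)$ period integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

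\begin{abstract}
For a quadratic extension $E/F$ of number fields, and a cuspidal
representation $\pi$ of $\SL_n(\A_E)$ obtained by restricting a cuspidal
representation of $\GL_n(\A_E)$, we determine the least number $d(\pi)$
of Euler products needed to express the period integral over
$\SL_n(F)\backslash \SL_n(\A_F)$. This decides, for every $n$, when the
period integral is factorizable. If $d(\pi)\neq 0$, it is a power of $2$
times the rank of a tensor attached to an $\F_2$-linear code, which is
read off from local self-twists. The largest value of $d(\pi)$ on $\SL_n$
is $4^k$, where $2^k$ is the exact power of $2$ dividing $n$. We prove
that every code occurs. In particular, the rank of multiplication of
$2^a\times 2^a$ matrices is a value of $d(\pi)$ for every $a$, and there
is a representation over $\Q(\sqrt{-1})$ whose period integral is a sum
of seven Euler products and no fewer.
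\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H\subset G$ be reductive groups over a number field $F$, and let
$\pi=\otimes\pi_v$ be a cuspidal representation of $G(\A_F)$. Integration
over $H(F)\backslash H(\A_F)$, taken modulo the center when necessary,
defines an invariant linear form $\cP$ on $\pi$. This is the {\it period
integral}, and $\pi$ is called {\it distinguished} when $\cP\neq 0$. If
each $\pi_v$ has at most one $H(F_v)$-invariant form up to scalars, then
$\cP$ is {\it factorizable}, that is, a product of local linear forms.
This is what happens for $\GL_n(\A_F)\subset\GL_n(\A_E)$, with $E/F$
quadratic, where distinguishedness is governed by the pole of the Asai
$L$-function \cite{flicker,fz}. In the absence of local multiplicity one
the period may still factorize, as it does for unitary groups
\cite{jacquet,flo}, but it need not.

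Anandavardhanan and Prasad \cite{ap06} examined the pair
$\SL_2(\A_F)\subset\SL_2(\A_E)$. They characterized the distinguished
members of an $L$-packet by their Whittaker models. They also proved that
the period of a distinguished $\pi$ is factorizable exactly when $\pi$
is not monomial, or is induced from three quadratic extensions of $E$ of
which just one is Galois over $F$. At the end of \cite[\S 6]{ap06} they
proposed the number
$$d(\pi)=\min\{d \mid \cP \mbox{ is a sum of $d$ factorizable forms on }\pi\}$$
as the global counterpart of the dimension of the space of local
invariant forms. They stated, without the details, that it is $1$, $2$ or
$4$ for $\SL_2$, and they raised the problem of understanding it in
general. Since then the local dimensions have been computed for generic
representations of $p$-adic $\SL_n$ \cite{a05,ap18}, and Anandavardhanan
and Matringe \cite{am} have extended the Whittaker criterion to $\SL_n$.
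So one knows for all $n$ when $d(\pi)\neq 0$. For odd $n$ the local
dimensions are at most one \cite{a05}, and factorization is no surprise.
For even $n\geq 4$ we know of no earlier criterion for factorization, and
no computation of $d(\pi)$.

In this paper we compute $d(\pi)$ for all $n$ and all $E/F$, with no
local hypothesis. Let $\pi$ be a distinguished constituent of the
restriction to $\SL_n(\A_E)$ of a distinguished cuspidal representation
$\tp$ of $\GL_n(\A_E)$. Let $X$ be the finite set of Gr\"ossencharacters
$\chi$ of $F$ for which $\tp$ is $\chi$-distinguished. Let $X_0$ consist
of those $\chi\in X$ such that, for almost all $v$, the character
$\chi_v$ is the restriction to $F_v^*$ of a self-twist of $\tp_v$. Then
$X_0$ is a group. Its localizations at the finitely many remaining
places, taken modulo restrictions of self-twists, form an $\F_2$-linear
code $\cC$. We prove that
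$$d(\pi)=\frac{|X|}{|X_0|}\cdot
{\rm rank}\Big(\sum_{c\in\cC}\ \bigotimes_v e_{c_v}\Big),$$
where the rank is that of a complex tensor. In particular the period is
factorizable if and only if $X=X_0$ and $\cC$ is the direct sum of its
local projections.

For $n=2$ the code is zero and one recovers the results of \cite{ap06}.
One might hope that the second factor is always harmless, so that
$d(\pi)$ is a count of characters, as the local dimension is. We show
that, on the contrary, {\it every} code arises from some $\pi$. Thus
$d(\pi)$ can be the rank of multiplication of $2^a\times 2^a$ matrices,
for any $a$, and it can be $7$ when $E/F=\Q(\sqrt{-1})/\Q$. Any formula
for $d(\pi)$ valid for all $n$ must therefore compute these tensor ranks.
For a fixed $n=2^km$ with $m$ odd, and any $E/F$, we show that the
maximum of $d(\pi)$ is exactly $4^k$.

Theorems \ref{main}, \ref{bound}, \ref{universal} and \ref{seven} contain
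the principal results. Sections 2 and 3 are preparatory. The use of the
support of Whittaker functions there follows \cite{ap03,ap18}, and the
expansion of the period into $\GL_n$ periods follows \cite[\S 3]{ap06}.
The examples of sections 6 and 7 exploit characters which come from
self-twists locally almost everywhere but not globally, a phenomenon
of the kind discovered by Blasius \cite{blasius}.

Two limits of the paper should be mentioned. We deal only with cuspidal
representations. Moreover, as in \cite{ap06,am}, a representation of
$\SL_n(\A_E)$ is always realized inside the restriction of a single $\tp$.
Every cuspidal representation has such a realization, but one of
multiplicity greater than one has others as well, and we do not compute
$d$ for those.

\section{Local $L$-packets and invariant forms}

Throughout, $E/F$ is a quadratic extension of number fields, $\sigma$ is
its nontrivial automorphism and $\omega=\omega_{E/F}$. The letter $v$
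denotes a place of $F$, and $E_v=E\otimes F_v$. All factorizations are
taken over the places of $F$. We write $C_k=\A_k^*/k^*$, and identify
characters of $C_k$, always unitary, with characters of the Weil group
$W_k$. For an extension $k'/k$ of local or global fields, a subscript
$k'$ denotes restriction to $W_{k'}$; thus $\chi_{k'}=\chi\circ\Nm_{k'/k}$.

Let $\tp=\otimes\tp_v$ be a unitary cuspidal representation of
$\GL_n(\A_E)$. For a character $\chi$ of $C_F$ such that the central
character of $\tp$ is $\chi^{-n}$ on $\A_F^*$, put
$$\cP_\chi(\phi)=\int_{\A_F^*\GL_n(F)\backslash\GL_n(\A_F)}
\phi(h)\chi(\det h)\,dh.$$
We call $\tp$ {\it $\chi$-distinguished} if $\cP_\chi$ is defined and
nonzero on $\tp$, and distinguished if this holds for $\chi=1$.

Let $N_n$ be the group of upper triangular unipotent matrices, and let
$\psi$ be a nondegenerate character of $N_n(\A_E)$ trivial on
$N_n(E)N_n(\A_F)$. Any two such characters are conjugate under a diagonal
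matrix in $\GL_n(F)$. Let $\cW_v$ be the $\psi_v$-Whittaker model of
$\tp_v$, and for almost all $v$ let $W_v^0\in\cW_v$ be the spherical
vector with $W_v^0(1)=1$. At archimedean places we use smooth vectors,
and periods are regarded as linear forms on the algebraic restricted
tensor product. For $W\in\cW_v$ set
$$\ell_{v,\chi}(W)=\int_{N_{n-1}(F_v)\backslash\GL_{n-1}(F_v)}
W(\diag(h,1))\,\chi_v(\det h)\,dh,$$
an absolutely convergent integral. We use the following known facts; see
\cite{flicker,fz} for the first two, and \cite[\S 2]{gjr},
\cite[\S 3]{zhang} for the third.

\begin{itemize}
\item[(F1)] $\tp$ is $\chi$-distinguished if and only if the partial Asai
$L$-function $L^S(s,\tp,\As\otimes\chi)$ has a pole at $s=1$. The pole is
then simple.
\item[(F2)] $\tp^\sigma\cong\tp^\vee$ if and only if $\tp$ is
distinguished or $\omega$-distinguished, and it is never both.
\item[(F3)] Let $S$ be a sufficiently large finite set of places. If
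$\phi\in\tp$ has Whittaker function $\prod W_v$, with $W_v=W_v^0$ for
$v\notin S$, then
$$\cP_\chi(\phi)=c_S\cdot{\rm Res}_{s=1}L^S(s,\tp,\As\otimes\chi)
\cdot\prod_{v\in S}\ell_{v,\chi}(W_v),$$
where $c_S\neq 0$ does not depend on $\chi$ or $\phi$.
\end{itemize}

The statements for general $\chi$ follow from those for $\chi=1$ on
twisting $\tp$ by an extension of $\chi$ to $C_E$. If $\tp$ is
$\chi$-distinguished, (F3) shows that for every $v$ the form
$\ell_{v,\chi}$ is nonzero and transforms under $\GL_n(F_v)$ by
$\chi_v^{-1}\circ\det$.

Let $Z_v$ be the finite group of characters $\mu$ of $E_v^*$ with
$\tp_v\otimes\mu\cong\tp_v$, and let $Z_v^\perp\subset E_v^*$ be the
intersection of their kernels. For $a\in E_v^*/Z_v^\perp$, let $\cW_v^a$
be the space of those $W\in\cW_v$ which are supported on
$\{g\mid\det g\in aZ_v^\perp\}$. The next lemma is standard.

\begin{lemma}\label{packet}
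The $\cW_v^a$ are pairwise inequivalent irreducible representations of
$\SL_n(E_v)$, and $\cW_v$ is their direct sum. For almost all $v$ we have
$W_v^0\in\cW_v^1$.
\end{lemma}

\begin{proof}
By uniqueness of the Whittaker model, $Z_v$ acts on $\cW_v$ by
$W\mapsto(\mu\circ\det)W$. The $\cW_v^a$ are the eigenspaces, and right
translation permutes them transitively. The restriction of $\tp_v$ to
$\SL_n(E_v)$ is a sum of exactly $|Z_v|$ inequivalent irreducible
representations (\cite{gk}, \cite[\S 2]{hs}), so these are the $\cW_v^a$.
If $\tp_v$ is unramified then so is each $\mu\in Z_v$, and
$(\mu\circ\det)W_v^0$ is spherical with value $1$ at the identity. Hence
it equals $W_v^0$.
\end{proof}

Put $\pi_v=\cW_v^1$. The $L$-packet of $\tp$ is the set of irreducible
subspaces of the space of restrictions to $\SL_n(\A_E)$ of the functions
in $\tp$. The form $W\mapsto W(1)$ is nonzero on $\cW_v^a$ only for
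$a=1$. So the $L$-packet has exactly one member with a nonzero
$\psi$-Whittaker coefficient, the {\it $\psi$-generic} member, and
restriction of functions identifies $\otimes\pi_v$ with it.

\begin{lemma}\label{local}
Suppose that $\tp$ is $\chi_i$-distinguished for $1\leq i\leq t$. If
$\chi_{i,v}$ and $\chi_{j,v}$ are congruent modulo $Z_v|_{F_v^*}$, then
$\ell_{v,\chi_i}$ and $\ell_{v,\chi_j}$ are equal on $\pi_v$. If the
$\chi_{i,v}$ are pairwise incongruent, then the $\ell_{v,\chi_i}$ are
linearly independent on $\pi_v$.
\end{lemma}

\begin{proof}
Let $U_v=F_v^*\cap Z_v^\perp$. The characters of $F_v^*$ trivial on $U_v$
are exactly those in $Z_v|_{F_v^*}$. For $W\in\pi_v$ the integrand
defining $\ell_{v,\chi}(W)$ vanishes unless $\det h\in U_v$. This gives
the first assertion.

The form $\ell_{v,\chi_i}$ is nonzero on some $\cW_v^a$, and a look at
the support shows that $a$ is then represented by an element of $F_v^*$.
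So $\cW_v^a$ is a translate of $\pi_v$ by an element of $\GL_n(F_v)$, and
$\ell_{v,\chi_i}$ is nonzero on $\pi_v$ as well. The group
$\{h\in\GL_n(F_v)\mid\det h\in U_v\}$ preserves $\pi_v$. When the
$\chi_{i,v}$ are pairwise incongruent, the restrictions of the
$\ell_{v,\chi_i}$ to $\pi_v$ are nonzero eigenvectors of this group with
distinct characters, and so they are independent.
\end{proof}

\section{Self-twists and the period integral for $\SL_n$}

From now on $\tp$ is distinguished. Define
\begin{align*}
X&=\{\chi\in\widehat{C_F}\mid\tp\mbox{ is $\chi$-distinguished}\},\\
Z&=\{\mu\in\widehat{C_E}\mid\tp\otimes\mu\cong\tp\},
\qquad Z_F=\{\mu|_{C_F}\mid\mu\in Z\},\\
Y&=\{\chi\in\widehat{C_F}\mid\chi_E\in Z\},
\qquad Y_v=\{\chi\in Y\mid\chi_v\in Z_v|_{F_v^*}\},\\
X_0&=\{\chi\in Y\mid\chi\in Y_v\mbox{ for almost all }v\}.
\end{align*}
All of these except possibly $X$ are groups. The elements of $Z$ have
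order dividing $n$ and are unramified wherever $\tp$ is. Hence $Z$ is
finite, and so is $Y$, because $Y/\langle\omega\rangle$ embeds in $Z$.

\begin{lemma}\label{groups}
\begin{enumerate}
\item $Y$ is the disjoint union of $X$ and $X\omega$. In particular
$|X|\leq|Z|$.
\item For every $v$ we have $Y^2\subset Z_F\subset Y_v$. If $v$ splits in
$E$, then $Y_v=Y$.
\item For $S$ large, $\chi\in X$ and $\xi\in X_0$,
$$L^S(s,\tp,\As\otimes\chi\xi)=L^S(s,\tp,\As\otimes\chi).$$
Consequently $Z_F\subset X_0\subset X$, the set $X$ is a union of cosets
of $X_0$, and the number $[X:X_0]$ of these cosets is a power of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\chi$ extend $\chi$ to $C_E$. Since $\tp^\sigma\cong\tp^\vee$,
the twist $\tp\otimes\tilde\chi$ has the same property if and only if
$\tilde\chi\tilde\chi^\sigma=\chi_E$ lies in $Z$. Now (F2) gives (1).

The isomorphism $\tp^\sigma\cong\tp^\vee$ also shows that $Z$ is stable
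under $\sigma$. As $(\mu|_{C_F})_E=\mu\mu^\sigma$, we get $Z_F\subset Y$,
and then $Z_F\subset Y_v$. For $\chi\in Y$ we have
$\chi^2=\chi_E|_{C_F}\in Z_F$. If $v$ splits, $Z_v$ is the product of the
groups of self-twists at the two places above $v$. It contains
$(\chi_v,\chi_v)$, hence $(\chi_v,1)$, which restricts to $\chi_v$. This
proves (2).

Twisting $\tp_v$ by $\mu$ has the same effect on the local Asai factor as
twisting $\As$ by $\mu|_{F_v^*}$. So the two Euler products in (3) agree
factor by factor, once $S$ contains the ramified places and the finitely
many $v$ with $X_0\not\subset Y_v$. By (F1), $XX_0=X$. Finally
$[X:X_0]=\frac12|Y/X_0|$, and $Y/X_0$ is killed by $2$.
\end{proof}

We now relate the $\cP_\chi$ to the period
$$\cP(\phi)=\int_{\SL_n(F)\backslash\SL_n(\A_F)}\phi(h)\,dh.$$
The argument is that of \cite[\S 3]{ap06}.

\begin{prop}\label{fourier}
There is a constant $c>0$ such that $\cP=c\sum_{\chi\in X}\cP_\chi$ on
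$\tp$.
\end{prop}

\begin{proof}
For a bounded continuous function $\Phi$ on
$\A_F^*\GL_n(F)\backslash\GL_n(\A_F)$, put
$$f_\Phi(x)=\int_{\SL_n(F)\backslash\SL_n(\A_F)}
\Phi(h\,\diag(x,1,\dots,1))\,dh.$$
This is a continuous function on the compact group $C_F/C_F^n$. The map
$\Phi\mapsto\int f_\Phi(x)dx$ is a positive $\GL_n(\A_F)$-invariant
measure, so it is a multiple of the measure used to define $\cP_\chi$.
Therefore, for $\phi\in\tp$, the Fourier coefficients of $f_\phi$ are the
numbers $c\,\cP_\chi(\phi)$ with $\chi^n=1$. They vanish outside the
finite set $X$, and Fourier inversion at $x=1$ gives the result.
\end{proof}

\section{Factorization}

Let $V=\otimes V_v$ be a restricted tensor product with respect to
vectors $w_v^0$. As in \cite{ap06}, a linear form on $V$ is {\it
factorizable} if it equals $\otimes\ell_v$, with $\ell_v(w_v^0)=1$ for
almost all $v$. We write $d(\ell)$ for the least number of factorizable
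forms with sum $\ell$. The {\it rank} of an element of a finite tensor
product is the least number of pure tensors of which it is the sum. It
does not change when the factors are embedded in larger spaces.

The factors of a nonzero factorizable form are unique up to scalars. We
may therefore call two such forms {\it equivalent} if their factors
coincide for almost all $v$. The following lemma refines
\cite[Lemma 6.3]{ap06}. Its proof is an algebraic version of von
Neumann's decomposition of an infinite tensor product \cite{vn}.

\begin{lemma}\label{additive}
Let $S$ be a nonempty finite set of places, and let
$T_1,\dots,T_m\in\otimes_{v\in S}V_v^*$. Let $\lambda_1,\dots,\lambda_m$
be pairwise inequivalent nonzero factorizable forms on
$\otimes_{v\notin S}V_v$. Then
$$d\Big(\sum_jT_j\otimes\lambda_j\Big)=\sum_j{\rm rank}(T_j).$$
\end{lemma}

\begin{proof}
We first show that the spans of the different equivalence classes are
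linearly independent. For a large finite set $S'$, a relation among them
takes the form $\sum_{j=1}^tU_j\otimes\kappa_j=0$. Here
$U_j\in\otimes_{v\in S'}V_v^*$, and the
$\kappa_j=\otimes_{v\notin S'}\kappa_{j,v}$ are pairwise inequivalent,
with $\kappa_{j,v}(w_v^0)=1$. Choose distinct places $v_2,\dots,v_t$
outside $S'$ with $\kappa_{j,v_j}\neq\kappa_{1,v_j}$. These two forms
agree on $w^0_{v_j}$, so they are not proportional, and some
$w_j\in V_{v_j}$ is killed by the first and not by the second. Inserting
$w_j$ at $v_j$, and $w_v^0$ at the other places outside $S'$, we find
$U_1=0$. In the same way every $U_j$ is zero.

Now write $\sum T_j\otimes\lambda_j$ as a sum of $d$ nonzero factorizable
forms. By what was just shown, those in the class determined by
$\lambda_j$, say $d_j$ in number, add up to $T_j\otimes\lambda_j$. Insert
outside $S$ a pure tensor on which $\lambda_j$ is $1$. This exhibits
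$T_j$ as a sum of $d_j$ pure tensors, so
$d\geq\sum d_j\geq\sum{\rm rank}(T_j)$. The opposite inequality is
obvious.
\end{proof}

By a {\it code} we mean a finite subspace $\cC$ of a direct sum
$\oplus_iA_i$ of $\F_2$-vector spaces. Let $\cC_i$ be its projection to
$A_i$, and let $\C[\cC_i]$ be the complex vector space with basis
$\{e_a\mid a\in\cC_i\}$. Set
$$T_\cC=\sum_{c\in\cC}\ \bigotimes_ie_{c_i}\ \in\ \bigotimes_i\C[\cC_i],
\qquad R(\cC)={\rm rank}(T_\cC).$$
Indices with $\cC_i=0$ may be added or dropped at will, and $R(0)=1$. Two
codes are {\it isomorphic} if, apart from such indices, they correspond
under a bijection of the indices and isomorphisms of the $\cC_i$.

By Lemma \ref{groups}, each $Y/Y_v$ is an $\F_2$-vector space. The {\it
code of $\tp$} is
$$\cC(\tp)={\rm image\ of\ }\Big(X_0\longrightarrow\bigoplus_vY/Y_v\Big).$$
For $\pi$ in the $L$-packet of $\tp$, we write $d(\pi)=d(\cP|_\pi)$. By
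\cite[Theorem 1.2]{am}, which for $n=2$ is \cite[Theorem 4.2]{ap06},
$\pi$ is distinguished by $\SL_n(\A_F)$ if and only if it is
$\psi$-generic for some $\psi$ as in section 2. In particular the
$L$-packet has distinguished members.

\begin{theorem}\label{main}
Let $\tp$ be a cuspidal representation of $\GL_n(\A_E)$ distinguished by
$\GL_n(\A_F)$. For every member $\pi$ of its $L$-packet which is
distinguished by $\SL_n(\A_F)$,
$$d(\pi)=[X:X_0]\cdot R(\cC(\tp)).$$
\end{theorem}

\begin{proof}
Choose $\psi$ so that $\pi$ is $\psi$-generic, and identify $\pi$ with
$\otimes\pi_v$. Let $S$ be large enough for (F3) to hold for all
$\chi\in X$, for Lemma \ref{groups}(3) to hold, and for $X_0$ to lie in
$Y_v$ whenever $v\notin S$.

Let $\chi\in X$. Comparing (F3) for $S$ and for $S\cup\{v\}$, we see that
$\ell_{v,\chi}(W_v^0)\neq0$ for $v\notin S$. Put
$$\lambda_\chi=\bigotimes_{v\notin S}
\frac{\ell_{v,\chi}}{\ell_{v,\chi}(W_v^0)},\qquad
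r_\chi=c_S\,{\rm Res}_{s=1}L^S(s,\tp,\As\otimes\chi)\neq0.$$
Then
\begin{equation}\label{euler}
\cP_\chi=r_\chi\Big(\bigotimes_{v\in S}\ell_{v,\chi}\Big)\otimes\lambda_\chi.
\end{equation}
Indeed, on vectors which are $W_v^0$ outside a finite set $S'\supset S$,
both sides are proportional to $\otimes_{v\in S'}\ell_{v,\chi}$. On
vectors which are $W_v^0$ outside $S$ they agree, and are not identically
zero.

Now restrict all local forms to the $\pi_v$. By Lemma \ref{local} and
Lemma \ref{groups}(3), both $\lambda_\chi$ and $r_\chi$ depend only on
the coset $\chi X_0$. Let $\chi_1,\dots,\chi_m$ represent the cosets of
$X_0$ in $X$. Proposition \ref{fourier} and (\ref{euler}) give
$$\cP|_\pi=\sum_{j=1}^mc\,r_{\chi_j}\,T_j\otimes\lambda_{\chi_j},\qquad
T_j=\sum_{\xi\in X_0}\ \bigotimes_{v\in S}\ell_{v,\chi_j\xi}.$$
For $i\neq j$ the character $\chi_i/\chi_j$ lies outside $Y_v$ for
infinitely many $v$. By Lemma \ref{local}, $\lambda_{\chi_i}$ and
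$\lambda_{\chi_j}$ are inequivalent.

Write $\cC=\cC(\tp)$. By Lemma \ref{local} once more, the rule
$e_{\xi Y_v}\mapsto\ell_{v,\chi_j\xi}$ is a well defined injective linear
map from $\C[\cC_v]$ to $\pi_v^*$. The tensor product of these maps
carries $(|X_0|/|\cC|)\,T_\cC$ to $T_j$. So each $T_j$ has rank $R(\cC)$,
and Lemma \ref{additive} finishes the proof.
\end{proof}

\begin{cor}\label{criterion}
The period integral on $\pi$ is factorizable if and only if every element
of $X$ is a product of characters in $Y$, each of which lies in $Y_v$ for
all places $v$ with at most one exception.
\end{cor}

\begin{proof}
The support of a pure tensor is a product set. So $R(\cC)=1$ forces
$\cC=\oplus\cC_v$, and the converse is clear. Thus $d(\pi)=1$ if and only
if $X=X_0$ and $\cC$ is spanned by elements with at most one nonzero
coordinate. This is the stated condition.
\end{proof}

\section{Some monomial representations}

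Our examples are obtained by induction. Let $k/E$ be a tower of cyclic
extensions, and let $\theta$ be a character of $C_k$ such that
$\rho=\Ind_k^E\theta$, a representation of $W_E$, is irreducible. There
is then a cuspidal representation $\tp$ whose local Langlands parameter
at every place is the restriction of $\rho$
\cite{ac,henniart1,henniart2}. We call $\rho$ the parameter of $\tp$. The
global and local self-twists of $\tp$ are those of $\rho$.

Let $\As(\rho)$ be the tensor induction of $\rho$ to $W_F$. The order of
the pole at $s=1$ of the $L$-function of a unitary representation of
$W_F$ is the multiplicity of the trivial representation. So by (F1),
$\tp$ is $\chi$-distinguished if and only if $\chi^{-1}$ occurs in
$\As(\rho)$. Tensor induction commutes with tensor products, and sends a
character of $C_E$ to its restriction to $C_F$. For a representation $r$
of $W_F$,
\begin{equation}\label{asai1}
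\As(r_E)={\rm Sym}^2r\oplus(\wedge^2r\otimes\omega).
\end{equation}
Moreover, if $K/F$ does not contain $E$ and $\vartheta$ is a
representation of $W_{KE}$, then
\begin{equation}\label{asai2}
\As(\Ind_{KE}^E\vartheta)\supset\Ind_K^F\As_{KE/K}(\vartheta).
\end{equation}
To see this, write $\Ind_{KE}^F\vartheta=\oplus V_\iota$, where $\iota$
runs over the $F$-embeddings of $KE$. Inside the symmetric square of this
space, the left side of (\ref{asai2}) is the sum of the products
$V_\iota V_{\iota'}$ with $\iota|_E\neq\iota'|_E$. Those which also have
$\iota|_K=\iota'|_K$ make up the right side.

\begin{lemma}\label{oneprime}
Let $F\subset k\subset k'$ be number fields, $m\geq2$ an integer, and $T$
a finite set of places of $k$. There are infinitely many finite places
$w$ of $k$, lying over places of $F$ which split completely in $k'$, with
the following property. Some character of $C_k$ of order $m$ is trivial
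at the places in $T$, is unramified outside $w$, and has order $m$ on
$\mathcal O_w^*$.
\end{lemma}

\begin{proof}
Enlarge $T$ so that it contains the places dividing $m\infty$, and so
that
$$C_k=\Big(\prod_{u\in T}k_u^*\times\prod_{u\notin T}\mathcal O_u^*\Big)
\Big/\mathcal O_T^*.$$
Take $w\notin T$ above a place of $F$ which splits completely in the
number field generated over $k'$ by all $m$-th roots of all $T$-units.
Then $\mathcal O_w^*$ has a character of order $m$, and it is trivial on
$\mathcal O_T^*$. Extend it trivially to the other factors.
\end{proof}

Let $v$ be a finite place which does not split in $E$, and fix
$E_v\subset\bar F_v$. For a finite extension $K$ of $F$, put
$$K(v)=\bigcap_\iota\iota(K)E_v,$$
where $\iota$ runs over the $F$-embeddings of $K$ in $\bar F_v$.

\begin{prop}\label{monomial}
Let $K/F$ be a tower of cyclic extensions, of total degree $n$, which
does not contain $E$. Let $S$ be a finite set of finite places not split
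in $E$. There is a distinguished cuspidal representation $\tp$ of
$\GL_n(\A_E)$, with parameter $\Ind_{KE}^E\theta$ for a character
$\theta$ of order $3$, having the following properties.
\begin{enumerate}
\item $Z=\{\mu\mid\mu_{KE}=1\}$ and $X=\{\chi\mid\chi_K=1\}$.
\item For every finite place $v$ not split in $E$, the group $Z_v$
contains all characters $\mu$ of $E_v^*$ with $\mu_{K(v)}=1$. For
$v\in S$ it contains no others.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{oneprime}, choose a cubic character $\xi$ of $C_{KE}$ which
is trivial above $S$ and ramified at exactly one place $w$, lying over a
place of $F$ that splits completely in $KE$. Let $\sigma$ also denote the
generator of $\Gal(KE/K)$. Put $\theta=\xi/\xi^\sigma$ and
$\rho=\Ind_{KE}^E\theta$. Then $\theta$ is trivial on $C_K$, and at the
places above $S$.

The space of $\rho$ is a sum of $n$ lines, permuted transitively by
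$W_E$. The places $w$ and $\sigma w$ lie over different places of $E$. So
$\theta$ is ramified at exactly one of the $n$ places over $w|_E$. Hence
an element of an inertia group acts by a primitive cube root of unity
$\zeta$ on one of the lines, and trivially on the others. By conjugation,
there is such an element $\gamma$ for each line. Applying the operators
$\rho(\gamma)-1$, we see that a nonzero subrepresentation contains one of
the lines, hence all of them. So $\rho$ is irreducible.

Suppose that $\rho\otimes\mu\cong\rho$, and take the $\gamma$ belonging
to the line on which $W_{KE}$ acts by $\theta$. As
${\rm tr}\,\rho(\gamma)=\zeta+n-1\neq0$, we have $\mu(\gamma)=1$. An
isomorphism between $\rho\otimes\mu$ and $\rho$ therefore preserves this
line, and $\mu_{KE}=1$. Conversely, every $\mu$ with $\mu_{KE}=1$ is a
self-twist. By (\ref{asai2}), $\As(\rho)$ contains $\Ind_K^F1$. So $\tp$
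is distinguished, and $X$ contains every $\chi$ with $\chi_K=1$. These
characters and their products with $\omega$ exhaust $Y$, and Lemma
\ref{groups}(1) completes the proof of (1).

The parameter of $\tp_v$ is the sum of the representations
$\Ind_{(KE)_u}^{E_v}\theta_u$ over the places $u\mid v$ of $KE$. The
fields $\iota(K)E_v$ are the conjugates over $E_v$ of the $(KE)_u$. So
$\mu_{K(v)}=1$ if and only if $\mu$ is trivial on every $W_{(KE)_u}$, and
such a $\mu$ is a self-twist. For $v\in S$ the parameter is a permutation
representation, whose character is positive on each $W_{(KE)_u}$. Every
self-twist is then trivial on these groups.
\end{proof}

\section{Comparison with local multiplicities}

For a generic distinguished representation of $\SL_n$ over a $p$-adic
field, the dimension of the space of invariant forms is the number of
distinguishing characters, counted modulo restrictions of self-twists
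\cite[\S 3]{ap18}. The literal global analogue of this dimension is
$$q(\tp)=|X|/|Z_F|.$$
In this section $\pi$ always denotes a distinguished member of the
$L$-packet of $\tp$.

\begin{theorem}\label{bound}
Let $n=2^km$ with $m$ odd. Then $d(\pi)\leq q(\tp)\leq4^k$. For every
$E/F$ and every $n$, there is a $\pi$ with $d(\pi)=4^k$.
\end{theorem}

\begin{proof}
We have $R(\cC)\leq|\cC|\leq|X_0/Z_F|$ for $\cC=\cC(\tp)$, so
$d(\pi)\leq q(\tp)$ by Theorem \ref{main}. By Lemma \ref{groups},
$q(\tp)$ is the order of $Y/\langle\omega\rangle Z_F$. This is a
subquotient of $Z$ killed by $2$, so $q(\tp)$ is at most the order of the
$2$-torsion subgroup $Z[2]$.

We claim that $|Z[2]|\leq4^k$ for any cuspidal representation of $\GL_n$
over any number field. Suppose that $1\neq\eta\in Z[2]$. Then $n$ is
even, and the base change to the quadratic extension $M$ cut out by
$\eta$ is an isobaric sum of two distinct cuspidal representations
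$\tau_1,\tau_2$ of $\GL_{n/2}(\A_M)$ \cite[Ch.~3, Theorem 4.2]{ac}.
Twisting by $\mu_M$ defines an action of $Z[2]$ on $\{\tau_1,\tau_2\}$.
The stabilizer of $\tau_1$ has index at most $2$, and it maps to the
$2$-torsion in the group of self-twists of $\tau_1$ with kernel
$\{1,\eta\}$. The claim follows by induction on $k$.

It remains to attain the bound. Let $D$ be the dihedral group of order
$8$. By Shafarevich's theorem $D^k\times D^k$ is a Galois group over $F$,
and $E$ lies in at most one of the two resulting $D^k$-extensions. So
there is a homomorphism $W_F\to D^k$ which is surjective on $W_E$. Let
$r_1,\dots,r_k$ be the two-dimensional irreducible representations of the
factors. By (\ref{asai1}),
$$\As(r_{j,E})=1\oplus\alpha_j\oplus\beta_j\oplus\alpha_j\beta_j\omega,$$
where $\omega,\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$ are independent
quadratic characters. Let $\rho_0$ be the parameter given by Proposition
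\ref{monomial} for a cyclic extension $K/F$ of degree $m$. Its image has
odd order. Hence
$$\rho=\rho_0\otimes r_{1,E}\otimes\dots\otimes r_{k,E}$$
is irreducible, and it is induced from a character of an abelian
extension of $E$. Since $\As(\rho_0)$ contains $1$, the corresponding
$\tp$ is distinguished, and $X$ contains $4^k$ distinct characters with
trivial square.

Let $v$ be inert in $E$ and unramified for all these data, with Frobenius
element $s\in W_F$. As $r_j(s^2)=\pm1$, some odd power of the Satake
parameter $\rho(s^2)$ is a scalar. So $Z_v$ has odd order. By the
Chebotarev theorem, a character of $C_F$ of order $2$ is nontrivial at
infinitely many inert places, and therefore it does not lie in $X_0$.
Thus $d(\pi)\geq[X:X_0]\geq4^k$.
\end{proof}

We next explain how the case $n=2$ fits in. We use the formula
$\det\Ind_{k'}^k\nu=\omega_{k'/k}\cdot\nu|_{C_k}$ for a quadratic
extension $k'/k$.

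\begin{remark}
For $n=2$ one has $X_0=Z_F$. Indeed, let $1\neq\chi\in X_0$. Then
$\chi^2=1$ and $\chi\neq\omega$. Let $L$ and $L'$ be the fields cut out
by $\chi$ and $\chi\omega$, and let $M=LE$. Since $\chi_E\in Z$, the
representation $\tp$ has a parameter $\rho=\Ind_M^E\mu$, and the proof of
(\ref{asai2}) gives
$$\As(\rho)=\Ind_L^F(\mu|_{C_L})\oplus r,\qquad r=\Ind_{L'}^F(\mu|_{C_{L'}}).$$
If $r$ contained $1$ it would contain $\chi\omega$, which is not in $X$.
So $\mu|_{C_L}=1$, and $\det r=\chi\omega$. As $\As(\rho)\otimes\chi$ and
$\As(\rho)$ agree at almost all places, they are isomorphic, whence
$r\otimes\chi\cong r$. Also $r\otimes\chi\omega\cong r$. Thus
$r\otimes\omega\cong r$, and $r=\Ind_E^F\eta$ for a character $\eta$.
Taking determinants gives $\eta|_{C_F}=\chi$. Finally $\eta$ occurs in
$\As(\rho)_E\cong\rho\otimes\rho^\vee$, so $\eta\in Z$.

Hence the code is zero and $d(\pi)=q(\tp)$. This number is $2$ if
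$|Z|=2$, is $4$ if $|Z|=4$ and $\sigma$ acts trivially on $Z$, and is $1$
otherwise, in agreement with \cite[\S 6]{ap06}.
\end{remark}

For larger even $n$, global self-twists do not decide factorization.

\begin{prop}\label{even}
Let $E/F$ be arbitrary, and let $n=2m\geq4$. There are distinguished
cuspidal representations $\tp$ and $\tp'$ of $\GL_n(\A_E)$ with the same
$Z$ and the same $X$, both of order $2$, such that $d(\pi)=1$ and
$d(\pi')=2$.
\end{prop}

\begin{proof}
Choose a quadratic character $\eta$ of $C_E$ with $\eta^\sigma\neq\eta$,
and put $\chi=\eta|_{C_F}$. Then $\chi_E=\eta\eta^\sigma\neq1$. Let $L$
and $L'$ be cut out by $\chi$ and $\chi\omega$, and let $M=LE$. Let
$\sigma$ and $\tau$ generate $\Gal(M/L)$ and $\Gal(M/E)$. The
representation $\Ind_E^F\eta$ is self-dual with determinant $\chi\omega$,
so it is isomorphic to its twist by $\chi\omega$. It therefore equals
$\Ind_{L'}^F\nu$, where $\nu|_{C_F}=1$ and $\nu_M=\eta_M$. The map
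$C_{L'}/C_F\to C_M/C_L$ is an injection of compact groups, so $\nu$
extends to a character $\mu$ of $C_M$ trivial on $C_L$. From
$\mu\mu^\sigma=1$ and $\mu\mu^{\sigma\tau}=\nu_M$ we get
$\mu^\tau=\mu\eta_M$.

Let $S$ consist of two finite places of $F$ inert in both $E$ and $L$. By
Lemma \ref{oneprime}, there is a cyclic extension $K/L$ of degree $m$
which splits completely above $S$, is totally ramified at a place $w_1$,
and is unramified elsewhere. Here $w_1$ lies over a place $v_1$ of $F$
which splits completely in $M$; in particular $E\not\subset K$. Choose
also a quadratic character $\epsilon$ of $C_K$ ramified at exactly one
place, lying over a place $v_2\neq v_1$ of $F$ which splits completely in
$KE$. Let $w_2$ be the place of $L$ below it.

The representation $r=\Ind_K^L\epsilon$ is orthogonal, and is ramified
only at $w_1$ and $w_2$. The inertia groups above $w_2$ give all the
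coordinate reflections, and those above $w_1$ permute the coordinates
cyclically. All these groups lie in $W_M$. So $r_M$ is irreducible, and
its image $\{\pm1\}\wr\Z/m$ is generated by them. On the other hand
$r_M^\tau$ is trivial on all of them. Since a reflection is not a scalar,
$r_M^\tau$ is not a twist of $r_M$. Hence
$$\rho=\Ind_M^E(\mu\otimes r_M)$$
is irreducible. Let $\tp$ be the cuspidal representation with parameter
$\rho$.

If $\lambda\in Z$, then $\lambda_M$ is a self-twist of both $r_M$ and
$r_M^\tau$. It therefore factors through the image of $r_M$ and is
trivial on the above inertia groups, so $\lambda_M=1$. Thus
$Z=\{1,\chi_E\}$. By (\ref{asai1}) for $M/L$, the representation
$\As_{M/L}(\mu\otimes r_M)$ contains $1$. So by (\ref{asai2}), $\tp$ is
distinguished and $X=\{1,\chi\}$.

We claim that $\chi\in Y_v$ for every $v$. If $v$ splits in $L$, then
$\chi_v=1$. Otherwise $r$ is unramified at the place of $L$ above $v$, or
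trivial there if $v$ is archimedean, so $r$ and $r^\tau$ are locally
isomorphic at that place. Since
$$\rho\otimes\eta\cong\Ind_M^E(\mu^\tau\otimes r_M)
\cong\Ind_M^E(\mu\otimes r_M^\tau),$$
we get $\eta_v\in Z_v$. This proves the claim, and Corollary
\ref{criterion} gives $d(\pi)=1$.

Let $\tp'$ be given by Proposition \ref{monomial} for $K$ and $S$. If
$\lambda_{KE}=1$, then $\lambda_M$ is a $\tau$-invariant character of
$\Gal(KM/M)$. It is unramified above $\tau w_1$, hence above $w_1$, and
so it is trivial. Thus $\tp'$ has the same $Z$ and $X$ as $\tp$. For both
$v\in S$ we have $K(v)=E_v$, so $\tp'_v$ has no nontrivial self-twist,
whereas $\chi_v\neq1$. By Corollary \ref{criterion} the period on $\pi'$
is not factorizable, and $d(\pi')=2$ because $|X|=2$.
\end{proof}

\section{Periods with a prescribed code}

In this section we construct representations whose code is given in
advance. The group $X$ will consist of the characters of a multiquadratic
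extension $L/F$, and the representation will come from Proposition
\ref{monomial}, applied to a suitable field $K\supset L$.

Write $E=F(\sqrt\delta)$. Let $L/F$ be a compositum of quadratic
extensions, not containing $E$, whose Galois group $\Gamma$ has order at
least $4$. Let $D_v\subset\Gamma$ be the decomposition group at $v$, and
let $L_v\subset\bar F_v$ be the completion of $L$ at a place above $v$.
For $1\neq g\in\Gamma$, call an invertible element $b$ of $L$ or of
$L\otimes F_v$ {\it $g$-admissible} if
$$b\cdot g(b)=\delta t^2\quad\mbox{for some $t$ fixed by $g$}.$$
For $g\in D_v$ we use the same term for elements of $L_v^*$.

\begin{prop}\label{construction}
Let $S$ be a finite set of finite places of $F$ not split in $E$. Assume
the following.
\begin{itemize}
\item[(a)] The archimedean places of $F$ split completely in $L$.
\item[(b)] For each $g\neq1$, the field $L$ contains a $g$-admissible
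element.
\item[(c)] For each $v\in S$ we have $D_v\neq\Gamma$, and there are
$g$-admissible elements $b_g,b'_g\in L_v^*$, for $1\neq g\in D_v$, such
that the subgroups of $(L_vE_v)^*/(L_vE_v)^{*2}$ generated by the $b_g$
and by the $b_g'$ intersect trivially.
\end{itemize}
Then for some power $n$ of $2$ there is a distinguished cuspidal
representation $\tp$ of $\GL_n(\A_E)$ with $X=X_0=\widehat\Gamma$, whose
code is isomorphic to the image of
$\widehat\Gamma\to\oplus_{v\in S}\widehat{D_v}$.
\end{prop}

\begin{proof}
Call a finite place $v\notin S$, not split in $E$, {\it good} for a field
$K$ if every $\chi_v$, for $\chi\in\widehat\Gamma$, extends to a
character $\mu$ of $E_v^*$ with $\mu_{K(v)}=1$. A place which is good for
$K$ is good for any larger field. We construct a tower $K/F$ of quadratic
extensions such that
\begin{itemize}
\item[(i)] $\{\chi\in\widehat{C_F}\mid\chi_K=1\}=\widehat\Gamma$;
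\item[(ii)] $K(v)=L_vE_v$ for $v\in S$;
\item[(iii)] every finite place $v\notin S$ not split in $E$ is good for
$K$.
\end{itemize}

{\it Step 1: a first choice of $K$.}
Fix $g\neq1$, and a $g$-admissible $\beta\in L^*$. If
$b\in(L\otimes F_v)^*$ is $g$-admissible, then by Hilbert's Theorem 90 we
have $b/\beta=t\,y/g(y)$ with $t$ fixed by $g$. Modulo squares this
equals $t\,y\,g(y)$, which is fixed by $g$. Multiplying $\beta$ by an
element of the fixed field of $g$, and using weak approximation in that
field, we conclude that any $g$-admissible elements at finitely many
places are matched, modulo squares, by a $g$-admissible element of $L$.

For each $g\neq1$ choose a finite place $v_g$ which splits completely in
$LE$, these places being distinct. Note that $\delta$ is a square at
$v_g$. We choose a $g$-admissible $\beta_g\in L^*$ with the following
classes modulo squares.
\begin{itemize}
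\item Above $v_h$, for $h\neq g$, it is a square at every place.
\item Above $v_g$, it is the same nonsquare of $F_{v_g}$ at two places
$u$ and $gu$, and it is a square at the others.
\item Above $v\in S$ with $g\notin D_v$, it is $(1,\delta)$ at each pair
of places $(u,gu)$.
\item Above $v\in S$ with $g\in D_v$, it is $b_g$ at a place $u_v$ chosen
independently of $g$, and it is $b_g'$ at the other places. Here each
completion is identified with $L_v$ once and for all.
\end{itemize}
Put $K=L(\sqrt{\beta_g}\mid g\neq1)$.

{\it Step 2: properties} (i) {\it and} (ii).
Since $|\Gamma|\geq4$, a nonempty product of distinct $\beta_g$ is a
square at some, but not all, of the places above one of the $v_g$. On the
other hand, for a character $\chi$ of $C_F$, the character $\chi_L$ has
the same component at all places above $v_g$. It follows that
$[K:L]=2^{|\Gamma|-1}$, and that $\chi_K=1$ implies $\chi_L=1$. This is
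(i).

Let $v\in S$. As $\delta$ is a square in $E_v$, each field $\iota(K)E_v$
is obtained from $L_vE_v$ by adjoining either all the $\sqrt{b_g}$ or all
the $\sqrt{b'_g}$. Both cases occur, because $D_v\neq\Gamma$. By (c) and
Kummer theory their intersection is $L_vE_v$. This is (ii).

{\it Step 3: almost all places are good.}
Let $v\notin S$ be inert in $E$ and unramified in $K$. If $D_v=1$, then
$v$ is good. Otherwise $D_v=\{1,g\}$ and $L_v=E_v$, so that each $\chi_v$
is $1$ or $\omega_v$. For every $\iota$, the element
$\iota(\beta_g)\in E_v$ has norm in $\delta F_v^{*2}$, and so it is not a
square. Hence $\iota(K)E_v$ is an unramified extension of $E_v$ of even
degree. The unramified quadratic character of $E_v^*$ thus becomes
trivial over $K(v)$, and it extends $\omega_v$. So $v$ is good.

{\it Step 4: the remaining places.}
Let $\Sigma$ be the finite set of places at which (iii) fails, and let
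$v\in\Sigma$. Each $\chi_v$ extends to a character of $E_v^*$ of finite
order, and hence to one of $2$-power order. Choose a Galois extension
$\Omega_v/F_v$ of $2$-power degree, containing $E_v$, over which such an
extension of each $\chi_v$ becomes trivial. It suffices to enlarge $K$ so
that $K_w\supset\Omega_v$ for all $w\mid v$ and all $v\in\Sigma$.

By weak approximation choose $x\in K^*$ as follows. Whenever
$w\mid v\in\Sigma$ and $K_w\Omega_v\neq K_w$, the field $K_w(\sqrt x)$ is
a quadratic subextension of $K_w\Omega_v/K_w$. At all places above $S$,
the element $x$ is a square. Above one further place of $F$, which splits
completely in $K$, it is a square at some places and not at others.
Replace $K$ by $K(\sqrt x)$. The second condition preserves (ii). The
third shows that the quadratic character of $K(\sqrt x)/K$ is not of the
form $\chi_K$, so it preserves (i). The first halves every degree
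$[K_w\Omega_v:K_w]$ which is greater than $1$. After finitely many
repetitions, (iii) holds.

{\it Step 5: the representation.}
By (i), $K$ does not contain $E$. Let $\tp$ be given by Proposition
\ref{monomial} for $K$ and $S$. Then $X=\widehat\Gamma$. We have
$\widehat\Gamma\subset Y_v$ for every $v\notin S$: at archimedean places
by (a), at split places by Lemma \ref{groups}(2), and at the others by
(iii). So $X_0=X$. For $v\in S$, property (ii) shows that $Z_v$ consists
of the characters $\chi_v\circ\Nm$ with $\chi\in\widehat\Gamma$. These
restrict to $\chi_v^2=1$ on $F_v^*$. Hence $\widehat\Gamma\cap Y_v$ is
the kernel of $\widehat\Gamma\to\widehat{D_v}$, and the code is as
stated.
\end{proof}

\begin{theorem}\label{universal}
Let $\cC\subset A_1\oplus\dots\oplus A_r$ be any code, with the $A_i$
finite. Suppose that $F$ has distinct places $v_1,\dots,v_r$ above $2$,
not split in $E$, with $[F_{v_i}:\Q_2]\geq3|A_i|$. Then for some power
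$n$ of $2$ there is a distinguished cuspidal representation $\tp$ of
$\GL_n(\A_E)$ with $X=X_0$ and $\cC(\tp)\cong\cC$. The distinguished
members $\pi$ of its $L$-packet have $d(\pi)=R(\cC)$.
\end{theorem}

Extensions $E/F$ of this kind exist for every code, by weak approximation
and Krasner's lemma.

\begin{proof}
The space $\Nm(E_{v_i}^*)/F_{v_i}^{*2}$ has dimension $[F_{v_i}:\Q_2]+1$,
so we may embed $A_i$ in it. Let $c_1,\dots,c_k$ span $\cC$, with
$k\geq2$ and $c_k=0$. Let $u_1,\dots,u_k$ be distinct finite places split
in $E$. By weak approximation in $E$, choose $a_1,\dots,a_k\in\Nm(E^*)$
such that $a_j$ is totally positive, has classes $c_j$ at
$(v_1,\dots,v_r)$, and is a square at $u_l$ exactly when $l\neq j$. Then
$\delta,a_1,\dots,a_k$ are independent modulo squares. Put
$$L=F(\sqrt{a_1},\dots,\sqrt{a_k}),\qquad S=\{v_1,\dots,v_r\}.$$
By Kummer theory, the image of $\widehat\Gamma$ in
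$\oplus_{v\in S}\widehat{D_v}$ is isomorphic to $\cC$. We verify the
hypotheses of Proposition \ref{construction}, of which (a) is clear.

Given $g\neq1$, choose $j$ with $g\sqrt{a_j}=-\sqrt{a_j}$. Since $a_j$ is
a norm from $F(\sqrt\delta)$, the element $\delta$ is the norm of an
element of $F(\sqrt{a_j})$. That element is $g$-admissible, which proves
(b).

Let $v=v_i$. As $a_k$ is a square at $v$, we have $D_v\neq\Gamma$. Take
for $b_g$ the elements just found. They span a subspace $B$ of
$(L_vE_v)^*/(L_vE_v)^{*2}$ of dimension less than $|D_v|\leq|A_i|$. The
image of $F_v^*$ in this group has dimension
$$[F_v:\Q_2]+2-\log_2[L_vE_v:F_v]\ \geq\ 3|A_i|+1-\log_2|A_i|\ \geq\ 2|A_i|.$$
So there are $t_g\in F_v^*$, for $1\neq g\in D_v$, whose classes are
independent modulo $B$. The elements $b'_g=t_gb_g$ satisfy (c).
Proposition \ref{construction} and Theorem \ref{main} now give the
result.
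\end{proof}

\begin{cor}\label{matrix}
For every $a\geq1$ there are $E/F$, $n$ and a cuspidal representation
$\pi_a$ of $\SL_n(\A_E)$ such that $d(\pi_a)$ is the rank over $\C$ of
multiplication of $2^a\times2^a$ matrices.
\end{cor}

\begin{proof}
Let $U=\F_2^a$ and $\cC=\{((x,y),(y,z),(z,x))\mid x,y,z\in U\}$. Then
$$T_\cC=\sum_{x,y,z\in U}e_{xy}\otimes e_{yz}\otimes e_{zx}$$
is the structure tensor of matrix multiplication \cite{bcs}.
\end{proof}

In particular, $a^{-1}\log_2d(\pi_a)$ converges to the exponent of matrix
multiplication. For $a=1$ the rank is $7$, by the theorems of Strassen
\cite{strassen} and Winograd \cite{winograd}. We conclude by realizing
this case over the rational numbers.

\begin{theorem}\label{seven}
Let $F=\Q$, $E=\Q(\sqrt{-1})$ and $n=2^{11}$. There is a cuspidal
representation of $\SL_n(\A_E)$ on which the period integral is a sum of
seven factorizable linear forms, and is not a sum of six.
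\end{theorem}

\begin{proof}
Take $\delta=-1$, $L=\Q(\sqrt{33},\sqrt{57},\sqrt{41})$ and
$S=\{3,11,19\}$. We identify $\widehat\Gamma$ with the subgroup of
$\Q^*/\Q^{*2}$ generated by $33$, $57$ and $41$. It contains
$209=11\cdot19$. The field $L$ is totally real, so (a) holds. The prime
$2$ splits completely in $L$, since $33$, $57$ and $41$ are $1$ modulo
$8$. Each $p\in S$ is $3$ modulo $4$, and $41$ is a nonresidue modulo
$p$. Hence $L_p=\Q_p(i,\sqrt p)$ and $|D_p|=4<|\Gamma|$.

To check (c), let $\epsilon$ be a unit of $\Q_p(i)$ of norm $-1$. If
$1\neq g\in D_p$ fixes $i$, take $b_g=b'_g=1$. If it fixes
$\sqrt{\pm p}$, take $b_g=\epsilon$ and $b'_g=\epsilon\sqrt{\pm p}$.
These elements are $g$-admissible. As $8$ divides $p^2-1$, the element
$i$ is a square in $\Q_p(i)$. So the two subgroups in (c) are generated
by $\epsilon$ and by $\epsilon\sqrt p$. They intersect trivially, because
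the first element has even valuation in $L_p$ and the second has odd
valuation.

For (b), by the Hasse norm theorem it is enough to see that $-1$ is
everywhere a local norm from $L$ to the fixed field of $g$. There is
nothing to prove where this quadratic extension is split or unramified.
This leaves the places above $41$, where $-1$ is a square, and the
nonsplit places above $S$, where the $b_g$ provide what is needed.

The numbers $209$, $57$ and $33$ are nonresidues modulo $3$, $11$ and
$19$ respectively. So the kernels of $\widehat\Gamma\to\widehat{D_p}$ for
these three primes are generated by $41\cdot209$, $41\cdot57$ and
$41\cdot33$. These classes are distinct and nontrivial, and their product
is the class of $41$. They therefore form a basis of $\widehat\Gamma$. In
this basis each of the three localization maps forgets one coordinate.
The code is thus the one in Corollary \ref{matrix} with $a=1$, and
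Proposition \ref{construction} and Theorem \ref{main} give $d(\pi)=7$.

It remains to find $n$. The field $K$ of Step 1 has degree $2^3\cdot2^7$.
A place $v\in\Sigma$ has $D_v\neq1$, so it is an odd prime, inert in $E$
and unramified in $L$, with $L_v=E_v$. We may take for $\Omega_v$ the
unramified quartic extension of $\Q_v$, and then
$[K_w\Omega_v:K_w]\leq2$. One round of Step 4 therefore suffices. We
carry it out even if $\Sigma$ is empty, and obtain $n=2^{11}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a05} U. K. Anandavardhanan, {\it Distinguished non-Archimedean
representations}, in: Algebra and Number Theory, Hindustan Book Agency,
Delhi, 2005, 183--192.

\bibitem{am} U. K. Anandavardhanan and N. Matringe, {\it Distinction
inside L-packets of ${\rm SL}(n)$}, Algebra Number Theory {\bf 17}
(2023); arXiv:2010.05678.

\bibitem{ap03} U. K. Anandavardhanan and D. Prasad, {\it Distinguished
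representations for ${\rm SL}(2)$}, Math. Res. Lett. {\bf 10} (2003),
867--878.

\bibitem{ap06} U. K. Anandavardhanan and D. Prasad, {\it On the
${\rm SL}(2)$ period integral}, Amer. J. Math. {\bf 128} (2006),
1429--1453; arXiv:math/0412213.

\bibitem{ap18} U. K. Anandavardhanan and D. Prasad, {\it Distinguished
representations for ${\rm SL}(n)$}, Math. Res. Lett. {\bf 25} (2018),
1695--1717; arXiv:1612.01076.

\bibitem{ac} J. Arthur and L. Clozel, {\it Simple algebras, base change,
and the advanced theory of the trace formula}, Ann. of Math. Stud.
{\bf 120}, Princeton University Press, 1989.

\bibitem{blasius} D. Blasius, {\it On multiplicities for ${\rm SL}(n)$},
Israel J. Math. {\bf 88} (1994), 237--251.

\bibitem{bcs} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, {\it
Algebraic complexity theory}, Grundlehren Math. Wiss. {\bf 315},
Springer, 1997.

\bibitem{flo} B. Feigon, E. Lapid and O. Offen, {\it On representations
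distinguished by unitary groups}, Publ. Math. IH\'ES {\bf 115} (2012),
185--323.

\bibitem{flicker} Y. Flicker, {\it Twisted tensors and Euler products},
Bull. Soc. Math. France {\bf 116} (1988), 295--313.

\bibitem{fz} Y. Flicker and D. Zinoviev, {\it On poles of twisted tensor
$L$-functions}, Proc. Japan Acad. Ser. A {\bf 71} (1995), 114--116.

\bibitem{gjr} S. Gelbart, H. Jacquet and J. Rogawski, {\it Generic
representations for the unitary group in three variables}, Israel J.
Math. {\bf 126} (2001), 173--237.

\bibitem{gk} S. Gelbart and A. Knapp, {\it $L$-indistinguishability and
$R$ groups for the special linear group}, Adv. Math. {\bf 43} (1982),
101--121.

\bibitem{henniart1} G. Henniart, {\it Sur la conjecture de Langlands
locale pour ${\rm GL}_n$}, J. Th\'eor. Nombres Bordeaux {\bf 13} (2001),
167--187.

\bibitem{henniart2} G. Henniart, {\it Induction automorphe globale pour
les corps de nombres}, Bull. Soc. Math. France {\bf 140} (2012), 1--17.

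\bibitem{hs} K. Hiraga and H. Saito, {\it On $L$-packets for inner forms
of ${\rm SL}_n$}, Mem. Amer. Math. Soc. {\bf 215} (2012), no. 1013.

\bibitem{jacquet} H. Jacquet, {\it Factorization of period integrals},
J. Number Theory {\bf 87} (2001), 109--143.

\bibitem{vn} J. von Neumann, {\it On infinite direct products},
Compositio Math. {\bf 6} (1939), 1--77.

\bibitem{strassen} V. Strassen, {\it Gaussian elimination is not
optimal}, Numer. Math. {\bf 13} (1969), 354--356.

\bibitem{winograd} S. Winograd, {\it On multiplication of $2\times2$
matrices}, Linear Algebra Appl. {\bf 4} (1971), 381--388.

\bibitem{zhang} W. Zhang, {\it Automorphic period and the central value
of Rankin--Selberg $L$-function}, J. Amer. Math. Soc. {\bf 27} (2014),
541--612.

\end{thebibliography}

\end{document}
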